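\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\op}{\overline{p}}

\begin{document}

\title{A short proof of the persistence bounds\\ for iterated partial sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S_n$ be a random walk with non-degenerate zero-mean steps $X_i$, and let
$p_n$ be the probability that $S_1+\cdots+S_k<0$ for all $1\le k\le n$. We give
a short proof of the theorem of Dembo, Ding and Gao which compares $p_n^2$ with
$\EE|S_n|/n$, and which yields $p_n\asymp n^{-1/4}$ when the variance is finite.
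Both bounds come from telescoping the slopes of a concave majorant, with no limit
theorem, correlation inequality or Brownian estimate. The argument also gives a
little more: the inequality
$$
p_n\le 2\sqrt{\frac{\EE|S_{n+1}|}{(n+1)\EE|X_1|}}
$$
holds without symmetry, and it is sharp up to a constant as soon as the negative
part of $X_1$ is square integrable.
\end{abstract}

\section{Introduction}

A persistence probability is the probability that a random sequence stays on one
side of a given level for a long time (see \cite{AS} for a survey). For a centered
random walk of finite variance, fluctuation theory shows that it is of order
$n^{-1/2}$. This note concerns the sequence obtained by summing the walk once
more, to which that theory does not directly apply.

Throughout, $X_1,X_2,\ldots$ are i.i.d.\ with $\EE X_1=0$ and $0<\EE|X_1|<\infty$.
Put $S_0=S_0^{(2)}=0$ and
$$
S_n=X_1+\cdots+X_n,\qquad S_n^{(2)}=S_1+\cdots+S_n .
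$$
The quantities of interest are
$$
p_n=\PP\Big(\max_{1\le k\le n}S_k^{(2)}<0\Big),\qquad
\op_n=\PP\Big(\max_{1\le k\le n}S_k^{(2)}\le 0\Big),
$$
with $p_0=\op_0=1$. Both sequences are non-increasing, and $p_n\le\op_n$. We write
$x^\pm=\max(\pm x,0)$, and $A\asymp B$ if $A/B$ is bounded away from $0$ and
$\infty$.

Sinai \cite{Sinai}, motivated by the inviscid Burgers equation \cite{Sinai2},
proved that $p_n\asymp n^{-1/4}$ for the simple random walk. Vysotsky \cite{V1}
treated further special walks, and Aurzada and Dereich \cite{AD} obtained this
rate up to logarithmic factors for steps with an exponential moment. Dembo, Ding
and Gao \cite{DDG}, extending \cite{DG}, established it for all walks of finite
variance. Exact asymptotics were found under stronger hypotheses by Vysotsky
\cite{V2}, for steps that are skip-free or exponential on one side, and by Denisov
and Wachtel \cite{DW}, for steps with $2+\delta$ moments. Berger and B\'ethencourt
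\cite{BB} gave a simple proof of Sinai's result, which relies on symmetry and on
the walk not jumping over zero. To our knowledge, the proof in \cite{DDG} has
remained the only one of the general theorem. We give a simpler proof of that
theorem, in the following slightly stronger form.

\begin{theorem}\label{thm-main}
Let $c_1=2$. For all $n\ge0$,
\begin{equation}\label{upper}
\sum_{k=0}^n p_k\op_{n-k}\le\sum_{k=0}^n \op_k\op_{n-k}
\le c_1^2\,\frac{\EE|S_{n+1}|}{\EE|X_1|}.
\end{equation}
If $\EE[(X_1^-)^2]<\infty$, then there is a finite $c_2$, depending only on the
law of $X_1$, such that for all $n\ge0$,
\begin{equation}\label{lower}
\sum_{k=0}^n p_kp_{n-k}\ge\frac1{c_2}\,\frac{\EE|S_{n+1}|}{\EE|X_1|}
\end{equation}
and
\begin{equation}\label{two-side}
\frac1{4c_1c_2}\sqrt{\frac{\EE|S_{n+1}|}{(n+1)\EE|X_1|}}\le p_n\le
c_1\sqrt{\frac{\EE|S_{n+1}|}{(n+1)\EE|X_1|}}.
\end{equation}
The upper bound in \eqref{two-side} does not need the assumption on $X_1^-$.
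If $\EE X_1^2<\infty$, then $p_n\asymp n^{-1/4}$.
\end{theorem}

\begin{remark}
This contains all of \cite[Theorem 1.1]{DDG}. There the constant is
$c_1\le6\sqrt{30}$, with $c_1=2$ for symmetric steps, and \eqref{lower} is proved
when $X_1^-$ is bounded, or when both $\EE[(X_1^-)^3]$ and $\EE X_1^2$ are finite.
\end{remark}

We deduce the theorem from a pair of inequalities for the maximal averages
$$
Y_k=\max_{0\le j\le k}\frac{S_0+\cdots+S_j}{j+1}
=\max_{0\le j\le k}\frac{S_j^{(2)}}{j+1}.
$$
Note that $Y_k\ge0$ and $\PP(Y_k=0)=\op_k$. Let $\{Y_k'\}$ be an independent copy
of $\{Y_k\}$ and set
$$
H_n(x)=\sum_{k=0}^n\PP(Y_k+Y'_{n-k}\le x),\qquad x\ge0 .
$$
This function is non-decreasing and at most $n+1$, and
$H_n(0)=\sum_{k=0}^n\op_k\op_{n-k}$.

\begin{proposition}\label{prop}
For all integers $n\ge0$ and $\ell\ge1$,
\begin{align}
\int_0^\infty\PP(S_\ell<-x)H_n(x)\,dx&\le2\ell\,\EE|S_{n+\ell}|,\label{block}\\
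\int_0^\infty\PP(X_1<-x)H_n(x)\,dx&\ge\tfrac12\,\EE|S_{n+1}|.\label{step}
\end{align}
\end{proposition}

Taking $\ell=1$ in \eqref{block} gives \eqref{upper}. To get \eqref{lower} from
\eqref{step}, one must show that large values of $x$ contribute little to the
integral. The main point of this note is that \eqref{block} does this too. A block
of about $x^2$ steps is long enough for the walk to fall by $x$, and with such an
$\ell$ the inequality gives $H_n(x)\le C(1+x)\EE|S_{n+1}|$. A linear bound is
exactly what a second moment of $X_1^-$ can integrate.

\begin{remark}
In \cite{DDG} the distribution functions of $Y_k$ and $Y'_{n-k}$ are estimated
separately, using Harris's inequality, the persistence estimate for $S_n$ and the
central limit theorem. This costs a factor $(1+x)^2$, hence a third moment. A second
argument then handles finite variance. It locates the maximum of the iterated sums
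by Donsker's theorem and Sinai's bound for integrated Brownian motion, and closes a
self-improving inequality for $n^{1/4}p_n$. The freedom to choose $\ell$ in
\eqref{block} replaces both arguments.
\end{remark}

\begin{remark}
The case $\ell=1$ of Proposition \ref{prop} is, apart from the constant, a
computation of \cite{DG,DDG}, where the iterated sums are tilted by a linear
function and split at their maximum. We use its equivalent form in terms of the
concave majorant, as Molchan \cite{Molchan} and Aurzada and Buck
\cite[Section 4]{AB} do for Gaussian processes. The link between persistence and
convex hulls goes back to \cite{Sinai2}. Three devices in Section \ref{sec-lower}
also appear in \cite{DDG}: cutting off large negative steps, forcing a few initial
steps, and passing from convolutions to individual terms. The value $c_1=2$ rests
on an inequality of Klass \cite{Klass}. What we add is \eqref{block} for $\ell>1$
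and its use in the lower bound.
\end{remark}

\section{Proof of Proposition \ref{prop}}

Write $a_n=\EE|S_n|$, so that $\EE S_n^+=\EE S_n^-=a_n/2$. The sequence $a_n$ is
non-decreasing by Jensen's inequality, and $a_{m+n}\le a_m+a_n$. We need two more
known facts about it, and include their proofs for completeness. The first is a
slightly weakened form of Klass's inequality. The second, used in Section
\ref{sec-lower}, is a standard bound of Marcinkiewicz--Zygmund type.

\begin{lemma}\label{lem}
For all $n\ge1$,
$$
\text{\rm(a)}\quad
\EE\Big[\max_{0\le k\le n}S_k-\min_{0\le k\le n}S_k\Big]\le2a_n,
\qquad\qquad
\text{\rm(b)}\quad a_n\ge\tfrac14a_1\sqrt n .
$$
\end{lemma}

\begin{proof}
(a) Let $M_k=\max_{0\le j\le k}S_j$. Reversing the first $k$ steps shows that $M_k$
has the law of $S_k+\max_{0\le j\le k}(-S_j)$. Hence $\EE M_k$, and with it
$d_k=\EE[M_k-M_{k-1}]\ge0$, is the same for the walks $S$ and $-S$. Now
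$$
\sum_{k=1}^n(M_k-M_{k-1})1_{\{S_n\ge S_k\}}\le S_n^+ ,
$$
because if $k$ indexes the last non-zero term, the sum is at most
$M_k=S_k\le S_n$. Taking expectations gives
$\sum_kd_k\PP(S_{n-k}\ge0)\le a_n/2$. Adding the same bound for $-S$, we get
$\EE M_n=\sum_kd_k\le a_n$. The left side of (a) equals $2\EE M_n$.

(b) Let $\{X_i'\}$ be a copy of $\{X_i\}$ and $\{\varepsilon_i\}$ be uniform signs,
all independent, and put $T=\varepsilon_1+\cdots+\varepsilon_n$. By symmetry and
Jensen's inequality,
$$
2a_n\ge\EE\Big|\sum_{i=1}^n(X_i-X_i')\Big|
=\EE\Big|\sum_{i=1}^n\varepsilon_i|X_i-X_i'|\Big|
\ge\EE|X_1-X_1'|\,\EE|T|\ge a_1\EE|T| .
$$
By H\"older's inequality, $(\EE|T|)^2\ge(\EE T^2)^3/\EE T^4\ge n/3\ge n/4$.
\end{proof}

Turning to the proposition, let $N=n+\ell$ and $S_{-1}^{(2)}=0$, and consider the
points $P_j=(j,S_j^{(2)})$ for $-1\le j\le N$. For $0\le i\le j\le N$, the chord
from $P_{i-1}$ to $P_j$ has slope
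$$
\mu(i,j)=\frac{S_i+\cdots+S_j}{j-i+1}.
$$
Let $v_k$ be the slope on $[k-1,k]$ of the least concave majorant of these points,
so that $v_0\ge v_1\ge\cdots\ge v_N$. We claim that
\begin{equation}\label{sandwich}
L_k:=\min_{0\le i\le k}\mu(i,k)\ \le\ v_k\ \le\ \max_{k\le j\le N}\mu(k,j)=:R_k .
\end{equation}
Indeed, the maximal linear piece of the majorant over $[k-1,k]$ joins two points
$P_{i-1}$ and $P_j$ with $i\le k\le j$, and none of the points lies above the line
through these two. Applied to $P_k$ and $P_{k-1}$, this gives
$\mu(i,k)\le v_k\le\mu(k,j)$, which proves \eqref{sandwich}. Moreover, if $j=k$,
then the line passes through $P_k$, so every chord ending at $P_k$ has slope at
least $v_k$, and $L_k=v_k$. In the same way $R_k=v_k$ if $i=k$. Thus $R_0=v_0$,
$L_N=v_N$, and
\begin{equation}\label{corner}
L_k-R_{k+1}=v_k-v_{k+1}\qquad\text{whenever }v_k>v_{k+1}.
\end{equation}

By \eqref{sandwich}, and since each drop $v_m-v_{m+1}$ is part of at most $\ell$ of
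the differences $v_k-v_{k+\ell}$,
\begin{equation}\label{telescope}
\sum_{k=0}^n(L_k-R_{k+\ell})^+\le\sum_{k=0}^n(v_k-v_{k+\ell})\le\ell\,(v_0-v_N).
\end{equation}
When $\ell=1$, equality holds throughout by \eqref{corner}. It remains to take
expectations of the two ends of \eqref{telescope}.

On the right, $v_0=R_0\ge S_0=0$ and $v_N=L_N\le S_N$, and both slopes are averages
of values of the walk. Hence
$S_N^-\le v_0-v_N\le\max_{0\le k\le N}S_k-\min_{0\le k\le N}S_k$, and Lemma
\ref{lem}(a) gives
\begin{equation}\label{total}
\tfrac12a_N\le\EE[v_0-v_N]\le2a_N .
\end{equation}
On the left, write
$$
L_k-R_{k+\ell}=-(S_{k+\ell}-S_k)-(S_k-L_k)-(R_{k+\ell}-S_{k+\ell}).
$$
The first bracket is $X_{k+1}+\cdots+X_{k+\ell}$. The second is the variable $Y_k$
computed from the reversed steps $X_k,\ldots,X_1$, and the third is $Y_{n-k}$
computed from $X_{k+\ell+1},\ldots,X_N$. The three brackets are therefore
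independent. Since $(w-z)^+=\int_0^\infty1_{\{z\le x<w\}}\,dx$ for $z\ge0$, we find
\begin{equation}\label{mean}
\EE\sum_{k=0}^n(L_k-R_{k+\ell})^+=\int_0^\infty\PP(S_\ell<-x)H_n(x)\,dx .
\end{equation}
Now \eqref{telescope}, \eqref{total} and \eqref{mean} give \eqref{block}, and the
equality for $\ell=1$ gives \eqref{step}. \qed

\section{Proof of Theorem \ref{thm-main}}

The statement is invariant under scaling of the steps, so we take $a_1=1$. Then
$\int_0^\infty\PP(X_1<-x)\,dx=\EE X_1^-=1/2$.

\subsection{Upper bound}

As $H_n(x)\ge H_n(0)$, the case $\ell=1$ of \eqref{block} gives
$H_n(0)/2\le2a_{n+1}$, which is \eqref{upper}. Each of the $n+1$ terms of $H_n(0)$
is at least $p_n^2$, and the upper bound in \eqref{two-side} follows.

\subsection{Lower bound}\label{sec-lower}

We first show that for all integers $x\ge1$ and $n\ge0$,
\begin{equation}\label{linear}
H_n(x)\le2^{10}\,x\,a_{n+1}.
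\end{equation}
Take $\ell=(16x)^2$. If $\ell>n+1$, then
$H_n(x)\le n+1\le\sqrt{\ell(n+1)}\le64\,x\,a_{n+1}$ by Lemma \ref{lem}(b).
Otherwise $a_{n+\ell}\le2a_{n+1}$, while Lemma \ref{lem}(b) gives
$$
\int_x^\infty\PP(S_\ell<-y)\,dy\ge\tfrac12a_\ell-x\ge x .
$$
Restricting the integral in \eqref{block} to $[x,\infty)$, where $H_n\ge H_n(x)$,
we obtain $xH_n(x)\le4\ell a_{n+1}$, which is \eqref{linear}.

Assume now that $\EE[(X_1^-)^2]<\infty$, and fix an integer $K\ge1$ so large that
$$
\int_K^\infty\lceil x\rceil\,\PP(X_1<-x)\,dx\le2^{-12}.
$$
Split the integral in \eqref{step} at $K$. Bounding $H_n(x)$ by $H_n(K)$ for
$x\le K$, and by $2^{10}\lceil x\rceil a_{n+1}$ for $x>K$, we get
$\frac12a_{n+1}\le\frac12H_n(K)+\frac14a_{n+1}$. Hence, for all $n\ge0$,
\begin{equation}\label{levelK}
\tfrac12a_{n+1}\le H_n(K)\le\sum_{k=0}^n\PP(Y_k\le K)\,\PP(Y_{n-k}\le K).
\end{equation}

Lowering the level from $K$ to $0$ costs only a constant. Let $r=2K+1$ and
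$q=\PP(X_1\le-1/2)$, which is positive because $\EE X_1^-=1/2$. Let
$\widetilde Y_k$ be the variable $Y_k$ computed from $X_{r+1},\ldots,X_{r+k}$.
Suppose that $X_1,\ldots,X_r\le-1/2$ and $\widetilde Y_k\le K$. Then
$S_1^{(2)},\ldots,S_r^{(2)}$ are negative, $S_r<-K$, and
$$
S^{(2)}_{r+j}\le S^{(2)}_{r-1}+(j+1)(S_r+\widetilde Y_k)<0,\qquad0\le j\le k .
$$
By independence, $p_k\ge p_{r+k}\ge q^r\,\PP(Y_k\le K)$. Together with
\eqref{levelK}, this proves \eqref{lower} with $c_2=2q^{-2r}$.

Finally, apply \eqref{lower} with $2n$ in place of $n$, and use the monotonicity of
$p_k$ and $a_k$ and the upper bound in \eqref{two-side}:
$$
\frac{a_{n+1}}{c_2}\le\sum_{k=0}^{2n}p_kp_{2n-k}\le2p_n\sum_{k=0}^np_k
\le2c_1p_n\sum_{k=0}^n\sqrt{\frac{a_{n+1}}{k+1}}
\le4c_1p_n\sqrt{(n+1)a_{n+1}} .
$$
This is the lower bound in \eqref{two-side}. If $\EE X_1^2<\infty$, then
$\sqrt n/4\le a_n\le(n\,\EE X_1^2)^{1/2}$, so \eqref{two-side} yields
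$p_n\asymp n^{-1/4}$. \qed

\end{document}
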